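\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Uniqueness of the direct sum of $q$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ceria and Jurrius constructed a direct sum of $q$-matroids and showed that it is additive, respects isomorphisms and commutes with duality. We prove a converse. Over any finite field, an operation that has these properties and commutes with restriction agrees with the direct sum on all representable $q$-matroids, and even on all $q$-matroids representable over a division ring. The same holds when one summand comes from a classical matroid and the other is arbitrary. If we ask for compatibility with extension of the ground field, the direct sum is unique on all $q$-matroids.
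\end{abstract}

\section{Introduction}

A $q$-matroid is a rank function on the subspaces of a finite vector space. The notion goes back to Crapo \cite{Crapo} and was revived by Jurrius and Pellikaan \cite{JP} for the study of rank metric codes. The $q$-matroids that come from $\FF_{q^m}$-linear codes are called representable.

The direct sum of two classical matroids is determined by the rule that ranks add. For $q$-matroids on $E_1$ and $E_2$ this rule only covers subspaces of the form $A_1\oplus A_2$, and it can usually be completed in several ways. Ceria and Jurrius \cite{CJ} chose one completion, $M_1\oplus M_2$. Their main results justify this choice: the construction is additive, is well defined up to isomorphism, and commutes with duality. This leaves open whether another choice would have done equally well.

Gluesing-Luerssen and Jany gave two further descriptions of the direct sum. It is the coproduct for linear weak maps \cite{GJcop}, hence the completion with the most independent spaces, and its cyclic flats are the sums of cyclic flats of the summands \cite{GJdec}. Neither description excludes a well-behaved sum with more dependent spaces. There is a reason to want such a sum. Although direct sums of uniform $q$-matroids are representable \cite{AJNZ}, the direct sum of representable $q$-matroids can be too free to be representable \cite{GJrep}.

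We show that this freeness is forced. Call an operation $\boxplus$ on $q$-matroids a \emph{natural sum} if it is additive and commutes with isomorphisms, restriction and contraction. Contraction may be replaced by duality, so restriction is the only requirement beyond those of \cite{CJ}. We do not assume associativity, commutativity or any kind of maximality. Our main result is Theorem \ref{main}:
\begin{quote}
If $\boxplus$ is a natural sum and $M_1$ and $M_2$ are representable, over fields or over division rings, then $M_1\boxplus M_2=M_1\oplus M_2$.
\end{quote}
As a consequence, there is no $q$ for which a natural sum preserves representability over fields.

In Section \ref{sec:try} we define natural sums and see that the symmetries of $M_1$ and $M_2$ are not enough to prove the theorem. In Section \ref{sec:amalgam} we show that every natural sum is computed by block diagonal matrices over some division ring. In Section \ref{sec:twist} we show that such matrices can be made generic by rescaling one block, provided that a certain centraliser is trivial. In Section \ref{sec:main} we prove that it is trivial, by comparing two representations of one $q$-matroid. Noncommutative division rings enter the proof even if $M_1$ and $M_2$ are represented over a finite field.

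Section \ref{sec:beyond} is about $q$-matroids that need not be representable. We prove uniqueness when one summand is a coordinate $q$-matroid in the sense of Fulcher \cite{Ful}, and for all $q$-matroids if the sum commutes with a field extension. We have not been able to decide whether the axioms of a natural sum alone suffice for all pairs.

\section{Preliminaries}

Throughout, $\FF=\FF_q$ is a finite field with algebraic closure $\Fbar$.

\begin{Definition}
A \textbf{$q$-matroid} $M=(E,r)$ consists of a finite dimensional $\FF$-vector space $E$ and an increasing, integer-valued function $r$ on its subspaces with $0\leq r(A)\leq\dim A$ and $r(A+B)+r(A\cap B)\leq r(A)+r(B)$. The \textbf{nullity} of $A$ is $\dim A-r(A)$.
\end{Definition}

The \textbf{restriction} $M|_X$ is given by $r$ on the subspaces of $X$, and the \textbf{contraction} $M/X$ by $A/X\mapsto r(A)-r(X)$. Isomorphisms are linear maps. For bases, closure and duality we refer to \cite{CJ,JP}.

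A subspace $Z$ is a \textbf{cyclic flat} if all larger subspaces have larger rank and all its codimension $1$ subspaces have the same rank as $Z$. For all $A$ and $Z$ we have $r(A)\leq r(Z)+\dim(A+Z)/Z$, and for every $A$ equality holds for some cyclic flat $Z$ \cite[Section 4]{GJdec}. This immediately gives the following.

\begin{Lemma}\label{cyclic}
Let $r\leq r'$ be rank functions on $E$ that agree on the cyclic flats of $(E,r)$. Then $r=r'$.
\end{Lemma}

We use two constructions from \cite{CJ}. First, if $f$ is an increasing, integer-valued submodular function with $f(0)=0$, then
\begin{equation}\label{induced}
r(A)=\min_{X\subseteq E}\{f(X)+\dim(A+X)/X\}
\end{equation}
is the rank function of a $q$-matroid. Second, the \textbf{direct sum} of $M_1=(E_1,r_1)$ and $M_2=(E_2,r_2)$ is the $q$-matroid on $E_1\oplus E_2$ with rank function
\begin{align}
r_\oplus(A)&=\min_{X\subseteq A}\{r_1(\pi_1X)+r_2(\pi_2X)+\dim A/X\}\label{sum1}\\
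&=\min_{S=X_1\oplus X_2}\{r_1(X_1)+r_2(X_2)+\dim(A+S)/S\}.\label{sum2}
\end{align}
Here $\pi_i$ is the projection on $E_i$, and $X_i\subseteq E_i$. To pass between the two formulas, take $X_i=\pi_iX$ or $X=A\cap S$.

By a \textbf{division algebra} we mean a division ring with $\FF$ in its centre, of any dimension. The rank of a matrix is the dimension of its left row space, or equivalently of its right column space.

\begin{Definition}
Let $G$ be a matrix with $n$ columns over a division algebra. We write $M[G]$ for the $q$-matroid on $\FF^n$ in which the column space of a matrix $Y$ over $\FF$ has rank $\rk GY$. A $q$-matroid isomorphic to some $M[G]$ is called \textbf{skew-representable}.
\end{Definition}

The $q$-matroid $M[G]$ depends only on the row space of $G$ and does not change if we enlarge the division algebra. Its restriction to the column space of an injective $Y$ is represented by $GY$. Its contraction by $X$ is represented by the vectors in the row space that vanish on $X$. For a scalar $u\neq0$ we have $GuY=GYu$, so
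\begin{equation}\label{rescale}
M[Gu]=M[G].
\end{equation}
Note that the row spaces of $Gu$ and $G$ may differ.

We need two results from ring theory. Write $D_1*D_2$ for the coproduct of $\FF$-algebras.

\begin{Theorem}[Cohn \cite{Cohn71}, {\cite[Section 5.3]{Cohn95}}]\label{cohn}
If $D_1$ and $D_2$ are division algebras, then $D_1*D_2$ embeds in a division algebra.
\end{Theorem}

\begin{Theorem}[Malcolmson \cite{Mal}, see also \cite{Li}]\label{malcolmson}
Let $R$ be a ring and let $d$ assign a non-negative integer to every isomorphism class of finitely presented left $R$-modules. Suppose that $d(R)=1$, that $d$ is additive on direct sums, and that $d(V'')\leq d(V)\leq d(V')+d(V'')$ for every exact sequence $V'\to V\to V''\to0$. Then there is a homomorphism from $R$ to a division ring $D$ such that $d(V)=\dim_D(D\otimes_RV)$ for all $V$.
\end{Theorem}

Call a division algebra \textbf{large} if it contains $\Fbar$ and its centre is $\FF$.

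\begin{Corollary}\label{large}
Any two division algebras embed in a common large division algebra.
\end{Corollary}
\begin{proof}
By Theorem \ref{cohn} they embed in a common $K_0$, and we can choose $K_{i+1}\supseteq K_i*\Fbar$ for all $i$. No element of $K_i\setminus\FF$ commutes with the new copy of $\Fbar$ in this coproduct. Hence $\bigcup_iK_i$ is large.
\end{proof}

\section{A first try for uniqueness}\label{sec:try}

\subsection{Natural sums}

We start by writing down what we expect from a sum.

\begin{Definition}
A \textbf{natural sum} assigns to any two $q$-matroids $M_1=(E_1,r_1)$ and $M_2=(E_2,r_2)$ a $q$-matroid $M_1\boxplus M_2$ on $E_1\oplus E_2$, such that for all $X_i\subseteq E_i$:
\begin{itemize}
\item[(S1)] The rank of $X_1\oplus X_2$ is $r_1(X_1)+r_2(X_2)$.
\item[(S2)] If $\varphi_i:M_i\to M_i'$ are isomorphisms, so is $\varphi_1\oplus\varphi_2:M_1\boxplus M_2\to M_1'\boxplus M_2'$.
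\item[(S3)] $(M_1\boxplus M_2)|_{X_1\oplus X_2}=M_1|_{X_1}\boxplus M_2|_{X_2}$.
\item[(S4)] $(M_1\boxplus M_2)/(X_1\oplus X_2)=M_1/X_1\boxplus M_2/X_2$.
\end{itemize}
A single $q$-matroid on $E_1\oplus E_2$ that satisfies (S1) is called \textbf{additive}.
\end{Definition}

\begin{Remark}
Contraction is dual to restriction. So an operation that satisfies (S2), (S3) and $(M_1\boxplus M_2)^*=M_1^*\boxplus M_2^*$ also satisfies (S4).
\end{Remark}

\begin{Proposition}\label{upper}
The direct sum is a natural sum. The rank function of every additive $q$-matroid satisfies $r\leq r_\oplus$.
\end{Proposition}
\begin{proof}
Axiom (S1) is proved in \cite{CJ}, and (S2) and (S3) are clear from \eqref{sum1}. If $A\supseteq Y_1\oplus Y_2$, then replacing $X_i$ by $X_i+Y_i$ in \eqref{sum2} does not change $A+S$ and does not increase the expression. This gives (S4). The last statement follows from \eqref{sum2} and $r(A)\leq r(S)+\dim(A+S)/S$.
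\end{proof}

\subsection{Symmetry is not enough}

For $q=2$, four non-isomorphic additive $q$-matroids with $M_1=M_2=U_{1,2}$ are found in \cite[Section 3]{CJ}. Only the direct sum is invariant under the automorphisms of both summands. One might therefore hope that (S1) and (S2) already imply uniqueness. The next example shows that they do not. It rests on the classical fact that, over a field, every line of a regulus meets every line of the opposite regulus.

\begin{Example}\label{regulus}
Let $\alpha,\beta$ be independent commuting variables, and put
\[ G(\alpha)=\begin{bmatrix}1&\alpha&0&0\\0&0&1&\alpha\end{bmatrix},\qquad W=M[G(\alpha)],\qquad N=M[\diag(G(\alpha),G(\beta))]. \]
The $q$-matroid $W$ has no loops, and $\langle e_1,e_2\rangle$, $\langle e_3,e_4\rangle$ and $\langle e_1+e_3,e_2+e_4\rangle$ have rank $1$. It follows that every representation of $W$ over a field is row equivalent to $G(\alpha')$ for some $\alpha'\notin\FF$.

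So automorphisms of the two copies of $W$ only replace $\alpha$ and $\beta$ by non-constant elements of $\FF(\alpha)$ and $\FF(\beta)$, and this does not change $N$. Moreover, $W$ and $N$ are self-dual, because $G(\alpha)G(-1/\alpha)^T=0$. Hence the rule that gives $N$ for two copies of $W$, and the direct sum for all other pairs, satisfies (S1) and (S2) and commutes with duality.

However, $N\neq W\oplus W$. Write the vectors of $\FF^4$ as $2\times2$ matrices $w$, so that $G(\alpha)$ maps $w$ to $w\binom1\alpha$, and let $B=\{(w,w^T):w\in\FF^4\}$. The identity
\begin{equation}\label{commute}
(1,\beta)\,w\binom1\alpha=(1,\alpha)\,w^T\binom1\beta
\end{equation}
shows that $B$ has rank at most $3$ in $N$. On the other hand, a $3$-dimensional subspace of $\FF^4$ meets both $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$, so it has rank $2$ in $W$. Thus every $X$ has rank at least $\frac12\dim X$ in $W$, and by \eqref{sum1} the space $B$ has rank $4$ in $W\oplus W$.
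\end{Example}

So some axiom about minors is needed. We will use (S3) and (S4) to compare a given sum with the sums of much larger $q$-matroids.

\section{Natural sums and associated division algebras}\label{sec:amalgam}

From now on we fix a natural sum $\boxplus$. We first describe it by one number for each pair of $q$-matroids on a common ground space.

\begin{Definition}
Let $P=(M_1,M_2)$ be a pair of $q$-matroids on the same space $E$. For $X\subseteq E$ put $\Delta_X=\{(x,x):x\in X\}$. We write $\nu(P)$ for the nullity of $\Delta_E$ in $M_1\boxplus M_2$, and
\[ \nu_0(P)=\max_{X\subseteq E}\{\dim X-r_1(X)-r_2(X)\} \]
for its nullity in $M_1\oplus M_2$. The pairs $P|_X$ and $P/X$ are formed componentwise.
\end{Definition}

\begin{Lemma}\label{diagonal}
Let the columns of $\binom{Y_1}{Y_2}$ be a basis of a subspace $A$. The nullity of $A$ in $M[G_1]\boxplus M[G_2]$ is $\nu(M[G_1Y_1],M[G_2Y_2])$.
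\end{Lemma}
\begin{proof}
By (S1), the space $\ker Y_1\oplus\ker Y_2$ has rank $0$ in $M[G_1Y_1]\boxplus M[G_2Y_2]$. Contracting it does not change the rank of the diagonal. By (S2)--(S4), the map $Y_1\oplus Y_2$ identifies this contraction with the restriction of $M[G_1]\boxplus M[G_2]$ to $\pi_1A\oplus\pi_2A$. It takes the diagonal bijectively to $A$.
\end{proof}

\begin{Lemma}\label{nu}
Let $P$ be a pair on $E$ and let $X\subseteq E$.
\begin{itemize}
\item[(a)] The function $X\mapsto\nu(P|_X)$ is increasing and supermodular.
\item[(b)] $\nu(P)\leq\nu(P|_X)+\nu(P/X)$.
\item[(c)] If $r_2(X)=0$, then $\nu(P)=\dim X-r_1(X)+\nu(P/X)$.
\item[(d)] If $r_2(E)-r_2(X)=\dim E/X$, then $\nu(P)=\nu(P|_X)$.
\end{itemize}
Statements (c) and (d) also hold with $r_1$ and $r_2$ interchanged.
\end{Lemma}
\begin{proof}
Let $r$ be the rank function of $M_1\boxplus M_2$. By (S3), $\nu(P|_X)$ is the nullity of $\Delta_X$, which gives (a). By (S4),
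\[ r(\Delta_E+(X\oplus X))-r(X\oplus X)=\dim E/X-\nu(P/X). \]
By submodularity the left hand side is at most $r(\Delta_E)-r(\Delta_X)$, which gives (b). If $r_2(X)=0$, then $\Delta_E+(X\oplus X)=\Delta_E+(0\oplus X)$ has the same rank as $\Delta_E$, which gives (c). Finally, $r(\Delta_E)\geq r(E\oplus E)-r(E\oplus0)=r_2(E)$ for every pair. In case (d) this shows that $\nu(P/X)=0$, and we apply (a) and (b).
\end{proof}

These four rules are enough to turn $\nu$ into the nullity of a matrix. The proof combines the usual linearisation of relations with a version of Tietze transformations.

\begin{Theorem}\label{amalgam}
Let $D_1$ and $D_2$ be division algebras. There is a division algebra $D$, generated as a division ring by a copy of $D_1$ and a copy of $D_2$, such that
\[ \nu(M[G_1],M[G_2])=\dim_D\ker\binom{G_1}{G_2} \]
for all matrices $G_i$ over $D_i$ with the same number of columns.
\end{Theorem}
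\begin{proof}
Let $R=D_1*D_2$. A \textbf{system} $\Sigma$ consists of finitely many variables and two finite lists of homogeneous linear equations, where list $i$ has left coefficients in $D_i$. If $G_i$ is the matrix of list $i$, put $\nu(\Sigma)=\nu(M[G_1],M[G_2])$. Let $V(\Sigma)$ be the left $R$-module with the variables as generators and the equations as relations. Consider the following moves, none of which changes $V(\Sigma)$.
\begin{itemize}
\item[(T1)] Add a new variable $z$, and add an equation $z=\sum a_jx_j$ with $a_j\in D_i$ to list $i$.
\item[(T2)] Add to list $i$ a left $D_i$-linear combination of its equations.
\item[(T3)] Copy a nonzero equation with coefficients in $\FF$ to the other list.
\end{itemize}
They do not change $\nu(\Sigma)$ either. For (T1) this is Lemma \ref{nu}(c), with $X$ the new coordinate axis. For (T2) it is clear. For (T3), apply Lemma \ref{nu}(d) before and after the move, with $X$ the solution space of the copied equation.

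\emph{Claim: every equation over $D_i$ that holds in $V(\Sigma)$ can be brought into list $i$ by finitely many moves.} Perform all possible moves simultaneously, and repeat this countably often. We obtain a set of variables $\mathcal X$ and, by (T2), left subspaces $\mathcal C_i\subseteq D_i^{(\mathcal X)}$ of equations. Each of these equations arises from $\Sigma$ by finitely many moves. By (T3), $\mathcal C_1$ and $\mathcal C_2$ have the same intersection $\mathcal C_0$ with $\FF^{(\mathcal X)}$. So the maps
\[ \Omega=\FF^{(\mathcal X)}/\mathcal C_0\longrightarrow D_i^{(\mathcal X)}/\mathcal C_i \]
are injective, and by (T1) they are surjective. This makes $\Omega$ a module over $D_1$ and over $D_2$, hence over $R$. The equations of $\Sigma$ hold in $\Omega$. Therefore an equation over $D_i$ that holds in $V(\Sigma)$ also holds in $\Omega$, and so lies in $\mathcal C_i$. This proves the claim.

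It follows that adding such a valid equation does not change $\nu(\Sigma)$: the same moves, applied with or without it, lead to the same system.

Since $D_1$ and $D_2$ generate $R$, any element of $V(\Sigma)$ can be named by a variable after some moves (T1). In particular, every finitely presented module is of the form $V(\Sigma)$. We show that $\nu(\Sigma)$ depends only on this module. Let $\Sigma$ and $\Sigma'$ present the same module, on disjoint sets of variables. Extend each by moves (T1) until it has names for the original variables of the other. Let $\Theta$ be the union of the extended systems, together with the equations that identify each original variable with its name. Starting from either $\Sigma$ or $\Sigma'$, we reach $\Theta$ by moves (T1) and by adding valid equations. So $\nu(\Sigma)=\nu(\Theta)=\nu(\Sigma')$, and we may define $d(V(\Sigma))=\nu(\Sigma)$.

We check the conditions of Theorem \ref{malcolmson}. One variable and no equations give $d(R)=1$. Additivity follows from Lemma \ref{nu}(a) and (b), applied to a disjoint union of systems. Now let $V'\to V\to V''\to0$ be exact, with $V'=V(\Sigma')$. Choose a system $\Sigma\supseteq\Sigma'$ for $V$ in which the variables of $\Sigma'$ name their images. Let $P$ be its pair of $q$-matroids and let $X$ be the span of the coordinates that do not belong to $\Sigma'$. Setting the variables of $\Sigma'$ to zero gives a system for $V''$, so
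\[ d(V'')=\nu(P|_X)\leq d(V). \]
In particular, $d$ does not increase when we add relations. The pair $P/X$ comes from a system in the variables of $\Sigma'$ that contains $\Sigma'$. Hence $\nu(P/X)\leq d(V')$, and Lemma \ref{nu}(b) gives $d(V)\leq d(V'')+d(V')$.

Theorem \ref{malcolmson} now gives a map $R\to D$ with the required formula. It is injective on the division rings $D_1$ and $D_2$. We replace $D$ by the division subring that they generate, in which $\FF$ is central.
\end{proof}

\section{Rescaling a representation}\label{sec:twist}

In this section $K\subseteq D$ are division algebras such that
\begin{equation}\label{hyp}
\Fbar\subseteq K\quad\text{and the centraliser of $K$ in $D$ is $\FF$.}
\end{equation}
Our goal is to find $u\in K$ for which $\binom{G_1u}{G_2}$ has nullity $\nu_0$. This is a relative of Cohn's specialisation lemma \cite[Chapter 6]{Cohn95} and of the formula for noncommutative rank \cite{FR,IQS}. Over an infinite centre one would differentiate with respect to a central parameter. Our centre is finite, so we let the parameter run through a big finite subfield of $K$ and count.

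Let $L\subseteq K$ be a field with $q^m$ elements and let $C$ be its centraliser in $D$. Then $C$ is a division ring with $L$ in its centre. For $0\leq i<m$ put
\[ D^{(i)}=\{d\in D: ad=da^{q^i}\text{ for all }a\in L\}. \]

\begin{Lemma}\label{grading}
We have $D=\bigoplus_iD^{(i)}$, and $D^{(i)}=d_iC=Cd_i$ for some nonzero $d_i\in K$.
\end{Lemma}
\begin{proof}
Left multiplication by a generator of $L$ is a linear map of the right $L$-space $D$. It is annihilated by the minimal polynomial of the generator, which has distinct roots in $L$. This gives the decomposition, and in the same way one of $K$. The $i$ with $K\cap D^{(i)}\neq0$ form a subgroup of $\mathbb Z/m=\mathrm{Gal}(L/\FF)$. Its fixed field commutes with $K$, so by \eqref{hyp} it is the whole group. Finally, if $d_i,d\in D^{(i)}$ and $d_i\neq0$, then $d_i^{-1}d$ and $dd_i^{-1}$ lie in $C$.
\end{proof}

Let $\varepsilon_i$ be the projection on $D^{(i)}$. It is left and right $C$-linear, and
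\begin{equation}\label{frobenius}
ad=\sum_{i=0}^{m-1}\varepsilon_i(d)\,a^{q^i}\qquad(a\in L,\ d\in D).
\end{equation}

The next lemma is a form of Amitsur's lemma on locally dependent maps \cite{Ami}. We include a proof for completeness.

\begin{Lemma}\label{amitsur}
Let $f_1,\ldots,f_n$ be additive maps from an abelian group to a right $C$-space, such that $f_1(g),\ldots,f_n(g)$ are dependent for every $g$. Then some nontrivial combination $g\mapsto\sum f_j(g)c_j$ takes its values in a subspace of dimension at most $n(n-1)$.
\end{Lemma}
\begin{proof}
We use induction, the case $n=1$ being clear. We may assume that $f_1(g_0),\ldots,f_{n-1}(g_0)$ are independent for some $g_0$. After subtracting a combination of the other maps from $f_n$, we have $f_n(g_0)=0$. If $f_n=0$ we are done, so let $f_n(g_1)\neq0$. Let $U$ be spanned by the $f_j(g_0)$ and $f_j(g_1)$ with $j<n$.

Suppose that $f_1(g),\ldots,f_{n-1}(g)$ are independent modulo $U$. Replacing $g$ by $g+g_1$ if necessary, we have $f_n(g)\neq0$. Since $f_n(g)=f_n(g+g_0)$, we can write
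\[ f_n(g)=\sum_{j<n}f_j(g)c_j=\sum_{j<n}f_j(g+g_0)c_j'. \]
Reducing modulo $U$ gives $c_j=c_j'$. Then $\sum_{j<n}f_j(g_0)c_j=0$, so all $c_j$ vanish, a contradiction. Hence the induction hypothesis applies modulo $U$, and it gives the bound $2(n-1)+(n-1)(n-2)=n(n-1)$.
\end{proof}

The first step of the following proof is the standard density argument, compare \cite{Mar}.

\begin{Lemma}\label{independent}
Let $y_1,\ldots,y_n\in D$ be independent over $\FF$ and let $m>n^3$. There are $g,g'\in K$ such that the $y_jg$ are right independent over $C$ and the $g'y_j$ are left independent over $C$.
\end{Lemma}
\begin{proof}
By symmetry it suffices to find $g$. Put $y=(y_1,\ldots,y_n)$. The left $D$-span of the rows $yg$ with $g\in K$ is invariant under conjugation by nonzero elements of $K$. Its reduced echelon basis is unique, so by \eqref{hyp} it has entries in $\FF$. As the span contains $y$, it is all of $D^n$. So there are $p_l\in D$ and $g_l\in K$ with $\sum_{l=1}^np_lyg_l=(1,0,\ldots,0)$, and likewise for the other unit vectors.

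Suppose that no $g$ works. Lemma \ref{amitsur} gives $c_j\in C$, say with $c_1\neq0$, and a right $C$-space $U$ of dimension at most $n^2$ that contains $\sum_jy_jgc_j$ for all $g\in K$. Then
\[ gc_1=\sum_lp_l\sum_jy_jg_lgc_j\in\sum_lp_lU\qquad\text{for all }g\in K. \]
So $K$ lies in a right $C$-space of dimension at most $n^3<m$. This contradicts Lemma \ref{grading}.
\end{proof}

Now we come to the counting step. Let $x$ be a central variable and let $C(x)$ be the division ring of fractions of $C[x]$.

\begin{Lemma}\label{count}
Let $J(x)=J(0)+\sum_{i=0}^{m-1}x^{q^i}B_i$, where $J(0)$ and the $B_i$ are matrices over $C$ and $\rk B_i\leq n$ for some $n\geq1$. Let $s$ be the rank of $J(x)$ over $C(x)$. Then $\rk J(a)\leq s$ for all $a\in L$, and
\[ \sum_{a\in L}(s-\rk J(a))<nq^m. \]
\end{Lemma}
\begin{proof}
A relation between columns of $J(x)$ gives one between the same columns of $J(a)$, after clearing denominators and dividing by a power of $x-a$. So $\rk J(a)\leq s$. For the second statement we may pass to a submatrix and assume that $J(x)$ is an invertible $s\times s$ matrix. Let $U$ be the space of vectors in $C[x]^s$ of degree less than $q^m$. Then $J(x)$ maps $U$ injectively into
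\[ U'=U+\sum_{i=0}^{m-1}\ \sum_{l=q^m}^{q^m+q^i-1}x^lB_iC^s. \]
Hence $\dim_CU'/J(x)U\leq n\sum_iq^i<nq^m$. By Lagrange interpolation, evaluation maps this quotient onto $\bigoplus_{a\in L}C^s/J(a)C^s$.
\end{proof}

\begin{Proposition}\label{twist}
Assume \eqref{hyp}. Let a finite family of pairs $(G_1,G_2)$ of matrices over $D$ be given, where $G_1$ and $G_2$ have the same number of columns. There is a nonzero $u\in K$ such that, for every pair in the family,
\[ \dim_D\ker\binom{G_1u}{G_2}=\nu_0(M[G_1],M[G_2]). \]
\end{Proposition}
\begin{proof}
Write $S(u)=\binom{G_1u}{G_2}$ and $P=(M[G_1],M[G_2])$. The rank of $S(u)$ on a subspace $X$ is at most $r_1(X)+r_2(X)$, so its nullity is at least $\nu_0(P)$. Only the row spaces of $G_1$ and $G_2$ matter. Since $\FF$ is finite, we may assume that the family is closed under restriction and contraction. Choose $u\neq0$ to minimise the sum of all nullities. Suppose that some pair has nullity larger than $\nu_0(P)$, and take such a pair with the least number $n$ of columns. Then $n\geq1$.

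\emph{Step 1: two vectors with independent entries.} Let $\mathcal K=\ker S(u)$. Let $\mathcal Y$ be the left space of all $y$ in the row space of $G_1$ such that $yu$ is in the row space of $G_2$. Then
\begin{equation}\label{index}
\dim\mathcal Y=\rk G_1+\rk G_2-n+\dim\mathcal K.
\end{equation}
If $\mathcal K$ lies in the $D$-span of a codimension $1$ space $X\subseteq\FF^n$, then minimality of $n$ gives $\dim\mathcal K=\nu_0(P|_X)\leq\nu_0(P)$. If $\mathcal Y$ vanishes on a $1$-dimensional space $X\subseteq\FF^n$, then contracting $X$ does not change $\mathcal Y$. Comparing \eqref{index} for $P$ and $P/X$ then gives
\[ \dim\mathcal K=1-r_1(X)-r_2(X)+\nu_0(P/X)\leq\nu_0(P). \]
Both are impossible. A vector space over the infinite division ring $D$ is not a finite union of proper subspaces. So there are $k\in\mathcal K$ and $y\in\mathcal Y$ that each have $\FF$-independent entries. Choose a row $\eta$ with $\eta S(u)=0$ and $\eta\binom{G_1}{0}=y$.

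\emph{Step 2: raising the rank.} Take $m$ larger than $n^3$ and larger than twice the total number of columns in the family. By Lemma \ref{independent} there are $g,g'\in K$ such that the $y_jg$ are right independent and the $g'k_j$ are left independent over $C$. For $a\in L$, view $S(u+gag')$ as a map of right $C$-spaces. This multiplies its rank by $m$. By \eqref{frobenius}, the map is $J(a)$, where
\[ J(x)=J(0)+\sum_ix^{q^i}B_i,\qquad B_i(v)=\binom{G_1g\,\varepsilon_i(g'v)}{0}, \]
and $\varepsilon_i$ is applied to each entry. Clearly $\rk B_i\leq n$.

Let $\overline B$ be the map from the kernel to the cokernel of $J(0)$ that is induced by $B_0$. The map
\[ D\longrightarrow D,\qquad d\longmapsto\eta B_0(kd)=\sum_{j=1}^ny_jg\,\varepsilon_0(g'k_jd) \]
factors through $\overline B$. The functionals $d\mapsto\varepsilon_0(g'k_jd)\in C$ are independent, because $\sum_jc_j\varepsilon_0(g'k_jd)=\varepsilon_0((\sum_jc_jg'k_j)d)$. The vectors $y_jg$ are independent too, so $\rk\overline B\geq n$. In suitable bases,
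\[ J(x)=\begin{bmatrix}I+O(x)&O(x)\\O(x)&x\overline B+O(x^2)\end{bmatrix}. \]
The Schur complement of the first block is again $x\overline B+O(x^2)$. So $J(x)$ has rank at least $\rk J(0)+n$. By Lemma \ref{count} we cannot have $\rk J(a)\leq\rk J(0)$ for all $q^m$ values of $a$. Thus $\rk S(u+gag')>\rk S(u)$ for some $a\in L$.

\emph{Step 3: keeping the other ranks.} Consider any pair of the family, with $n'\geq1$ columns and matrix $S'$. Lemma \ref{count} applies in the same way to $S'(u+gag')$. Every $a$ for which the rank of this matrix is not the maximum over $L$ contributes at least $m$ to the sum in the lemma. So there are fewer than $n'q^m/m$ such $a$. By the choice of $m$, more than half of all $a\in L$ give the maximum rank for all pairs at once. At most one of them has $u+gag'=0$. Any other one gives a smaller sum of nullities than $u$, a contradiction.
\end{proof}

\section{Uniqueness of the direct sum}\label{sec:main}

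We want to apply Proposition \ref{twist} to the division algebra of Theorem \ref{amalgam}, so we have to prove \eqref{hyp}. The idea is that an element commuting with $D_1$ could tell two representations of the same $q$-matroid apart, which a natural sum cannot do.

\subsection{Two representations of one $q$-matroid}

Let $s=q+1$ and let $(\lambda_1:\lambda_1'),\ldots,(\lambda_s:\lambda_s')$ be the points of the projective line over $\FF$. Put $\Lambda=\diag(\lambda_j)$ and $\Lambda'=\diag(\lambda_j')$. For an $s\times s$ matrix $T$, let
\[ G_T=\begin{bmatrix}\Lambda T&\Lambda'T\end{bmatrix}. \]

\begin{Lemma}\label{two}
There are an invertible matrix $T$ and a singular matrix $T'$ over $\Fbar$ such that $M[G_T]=M[G_{T'}]$.
\end{Lemma}
\begin{proof}
Let $t_1,\ldots,t_s$ be the rows of a variable matrix $T$. Let $A\subseteq\FF^{2s}$ have dimension $s$, with basis matrix $\binom{Y}{Y'}$. Row $j$ of $G_T\binom Y{Y'}$ is $t_jY_j$, where $Y_j=\lambda_jY+\lambda_j'Y'$. So the determinant $f_A(T)$ of this matrix is multilinear in the $t_j$. We claim that if $f_A\neq0$, then $f_A$ does not vanish identically on the space $t_1+\cdots+t_s=0$.

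Suppose that it does. Substitute $t_i=-\sum_{j\neq i}t_j$ and expand. The terms have different multidegrees, so each of them is zero. Thus $f_A$ vanishes whenever two rows are equal, and $f_A$ is a nonzero multiple of $\det T$. This forces every $Y_j$ to be invertible. Now take $t_1=t_2=t$ and let the other rows vary. We find that $tY_1$ and $tY_2$ are proportional for all $t$, so $Y_2=\gamma Y_1$ with $\gamma\in\FF$. This is a nontrivial $\FF$-linear relation between $Y$ and $Y'$. Since we have used all points of the projective line, some $Y_j$ is zero. This contradiction proves the claim.

There are finitely many $A$ and $\Fbar$ is infinite. So we can choose an invertible $T$, and a $T'$ whose rows sum to zero, at which no nonzero $f_A$ vanishes. Then $M[G_T]$ has rank $s$ and $M[G_{T'}]$ has the same bases.
\end{proof}

\begin{Proposition}\label{centraliser}
In Theorem \ref{amalgam}, suppose that $D_1$ is large. Then the centraliser of $D_1$ in $D$ is $\FF$.
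\end{Proposition}
\begin{proof}
Say that a system \emph{defines} $c\in D$ if its solutions in $D$ form a $1$-dimensional right space, spanned by a solution in which two distinguished variables have the values $z=1$ and $z'=c$. Elements of $D_1$ and $D_2$ are defined by one equation. Given disjoint systems for $c_1$ and $c_2$, we define $c_1-c_2$ by adding $z_1=z_2$ and $z'=z_1'-z_2'$, and we define $c_1c_2$ by adding $z_1=z_2'$. Interchanging $z$ and $z'$ defines the inverse of a nonzero element. So every element of $D$ is defined by a system.

Suppose that $c\in D\setminus\FF$ commutes with $D_1$. Take $s$ disjoint copies of a system that defines $c$, with distinguished variables $z_j,z_j'$. Let $H$ be the matrix of the combined first lists. Introduce new variables $w=(w_1,\ldots,w_{2s})^T$ and add the equations $w_j=z_j$ and $w_{s+j}=z_j'$ to the second list.

Let $T$ and $T'$ be as in Lemma \ref{two}, with entries in $D_1$. Apply Proposition \ref{twist} with $D_1$ in the role of both $K$ and $D$. As the family take all pairs $(G_TY_1,HY_2)$ and $(G_{T'}Y_1,HY_2)$, where $\binom{Y_1}{Y_2}$ runs through the basis matrices of all subspaces. Since $M[G_T]=M[G_{T'}]$, these two pairs have the same $\nu_0$. So we obtain a nonzero $u\in D_1$ with
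\[ M[\diag(G_Tu,H)]=M[\diag(G_{T'}u,H)]. \]
Let $\Sigma$ and $\Sigma'$ be the systems obtained by adding $G_Tuw=0$ and $G_{T'}uw=0$, respectively, to the first list. They give the same pair of $q$-matroids. By Theorem \ref{amalgam}, their solution spaces over $D$ have the same dimension.

A solution of $\Sigma$ is determined by $z=(z_1,\ldots,z_s)^T$, and the only condition on $z$ is
\[ 0=G_Tu\binom{z}{cz}=(\Lambda+c\Lambda')Tuz. \]
Here we used that $c$ commutes with $T$ and $u$. The diagonal matrix $\Lambda+c\Lambda'$ is invertible because $c\notin\FF$. So $\Sigma$ has only the zero solution. The same computation shows that $\Sigma'$ has a nonzero solution, as $T'$ is singular. This is a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $\boxplus$ be a natural sum of $q$-matroids over a finite field. If $M_1$ and $M_2$ are skew-representable, then $M_1\boxplus M_2=M_1\oplus M_2$.
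\end{Theorem}
\begin{proof}
By Corollary \ref{large}, both are representable over a large division algebra $K$. By Lemma \ref{diagonal}, applied to $\boxplus$ and to $\oplus$, it suffices to prove that $\nu=\nu_0$ for all pairs $(M[G_1],M[G_2])$ over $K$. Apply Theorem \ref{amalgam} to two copies $D_1,D_2$ of $K$, and view $G_i$ as a matrix over $D_i$. By Proposition \ref{centraliser}, the inclusion $D_1\subseteq D$ satisfies \eqref{hyp}. Let $u\in D_1$ be given by Proposition \ref{twist}. Then $G_1u$ is still a matrix over $D_1$, and \eqref{rescale} gives
\[ \nu(M[G_1],M[G_2])=\nu(M[G_1u],M[G_2])=\dim_D\ker\binom{G_1u}{G_2}=\nu_0(M[G_1],M[G_2]).\qedhere \]
\end{proof}

\begin{Remark}
The proof only takes sums of skew-representable $q$-matroids. So the theorem also holds for operations that are defined on this class alone.
\end{Remark}

For $q=2$, it is shown in \cite{GJrep} that the direct sum does not preserve representability. We can now see that no other definition avoids this.

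\begin{Corollary}
For every $q$ there is a $q$-matroid $W$, representable over $\FF_{q^m}$ for all $m\geq3$, such that $W\boxplus W$ is not representable over any field, for any natural sum $\boxplus$.
\end{Corollary}
\begin{proof}
Take $W$ from Example \ref{regulus}. The minors of $G(\alpha)Y$ have degree at most $2$ in $\alpha$, so we may replace $\alpha$ by any element of degree at least $3$. By Theorem \ref{main}, $W\boxplus W=W\oplus W$. By additivity, a representation of this over a field is row equivalent to some $\diag(G(\alpha'),G(\beta'))$. Then \eqref{commute} makes the basis $B$ dependent, a contradiction.
\end{proof}

\section{Beyond representable $q$-matroids}\label{sec:beyond}

We close with two uniqueness results that need no representation. Both work by locating the cyclic flats.

\subsection{Coordinate summands}

Following \cite{Ful}, a $q$-matroid on $\FF^n$ is \textbf{coordinate} if its cyclic flats are coordinate subspaces $\FF^I$. Every classical matroid, representable or not, gives one. Uniform $q$-matroids are coordinate.

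\begin{Proposition}\label{coordinate}
Let $\boxplus$ be a natural sum and let $Q$ be coordinate. If $M_1\boxplus M_2=M_1\oplus M_2$, then $M_1\boxplus(M_2\oplus Q)=M_1\oplus(M_2\oplus Q)$.
\end{Proposition}
\begin{proof}
Enlarge each coordinate axis of $\FF^n$ to a plane $F_j$, and put $F_I=\bigoplus_{j\in I}F_j$. For $X\subseteq\bigoplus_jF_j$, let $f(X)=r_Q(\FF^I)$, where $I$ is minimal with $X\subseteq F_I$. This function is increasing and submodular. The $q$-matroid $\widehat Q$ given by \eqref{induced} restricts to $Q$ on $\FF^n$ and is invariant under each $\mathrm{GL}(F_j)$. By (S3) it suffices to treat $\widehat Q$.

Let $Z$ be a cyclic flat of $N=M_1\boxplus(M_2\oplus\widehat Q)$. Let $\tau$ be a transvection of $F_j$, extended by the identity. By (S2) it is an automorphism of $N$. It fixes pointwise a subspace of codimension at most $1$ in $Z$, and $Z$ is the closure of that subspace. Hence $\tau Z=Z$. If $z\in Z$ has a nonzero component in $F_j$, then the vectors $\tau z-z$ span $F_j$. So $Z=Z_0\oplus F_I$ for some $I$ and some $Z_0\subseteq E_1\oplus E_2$.

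Restrict the second summand to $E_2\oplus F_I$ and contract $F_I$. We see that the rank of $Z$ is the rank of $F_I$ in $\widehat Q$ plus the rank of $Z_0$ in $M_1\boxplus M_2$. The same computation holds for the direct sum and gives the same value. Now apply Proposition \ref{upper} and Lemma \ref{cyclic}.
\end{proof}

Take $M_2=U_{0,0}$, or start from Theorem \ref{main} and apply the proposition on both sides. With (S3) and (S4) we get the following.

\begin{Corollary}\label{classes}
Every natural sum satisfies $M_1\boxplus M_2=M_1\oplus M_2$ in each of these cases:
\begin{itemize}
\item one summand is a minor of a coordinate $q$-matroid and the other is arbitrary;
\item each summand is a minor of the direct sum of a skew-representable and a coordinate $q$-matroid.
\end{itemize}
\end{Corollary}

\subsection{Extension of the ground field}

Let $L\neq\FF$ be a finite extension of $\FF$ and write $X^L=X\otimes L$. For $M=(E,r)$ define $M^L$ on the $L$-subspaces of $E^L$ by
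\begin{equation}\label{extension}
r^L(A)=\min_{X\subseteq E}\{r(X)+\dim_L(A+X^L)/X^L\}.
\end{equation}
This is \eqref{induced} over $L$, where $f(A)$ is the rank of the smallest $X$ with $A\subseteq X^L$. We have $r^L(X^L)=r(X)$.

\begin{Theorem}\label{basechange}
Let $M_1$ and $M_2$ be arbitrary $q$-matroids, let $N$ be an additive $q$-matroid on $E_1\oplus E_2$, and let $\lambda\in L\setminus\FF$. Then $N=M_1\oplus M_2$ if and only if $\theta:(x_1,x_2)\mapsto(x_1,\lambda x_2)$ is an automorphism of $N^L$.

In particular, the direct sum is the only operation, defined over all finite fields, that satisfies (S1), (S2) and $(M_1\boxplus M_2)^L=M_1^L\boxplus M_2^L$.
\end{Theorem}
\begin{proof}
Combining \eqref{sum2} and \eqref{extension} in either order shows that $(M_1\oplus M_2)^L$ and $M_1^L\oplus M_2^L$ both have rank function
\[ A\mapsto\min_{S=X_1\oplus X_2}\{r_1(X_1)+r_2(X_2)+\dim_L(A+S^L)/S^L\}. \]
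This is invariant under $\theta$.

Conversely, let $\theta$ be an automorphism of $N^L$ and let $Z$ be a cyclic flat of $N^L$. Let $X$ attain the minimum in \eqref{extension} for $Z$. Then $r^L(Z+X^L)\leq r^L(Z)$, so $X^L\subseteq Z$. A codimension $1$ subspace of $Z$ that contains $X^L$ would have smaller rank than $Z$, so $Z=X^L$. For the same reason $\theta Z=Y^L$ for some $Y$.

If $(x_1,x_2)\in X$, then $(x_1,0)+\lambda(0,x_2)\in Y^L$. Since $\lambda\notin\FF$, we get $(x_1,0)\in Y$. This vector is fixed by $\theta$, so it lies in $X$. Thus $X=X_1\oplus X_2$, and $Z$ has the same rank in $N^L$ as in $(M_1\oplus M_2)^L$. By Proposition \ref{upper} and Lemma \ref{cyclic} these two are equal, hence so are $N$ and $M_1\oplus M_2$.

For the last statement, multiplication by $\lambda$ is an automorphism of $M_2^L$. So by (S2), $\theta$ is an automorphism of $M_1^L\boxplus M_2^L$.
\end{proof}

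\subsection{Towards all $q$-matroids}

We do not know whether (S1)--(S4), over one fixed field, force the direct sum for every pair of $q$-matroids. The proof of Theorem \ref{main} uses the $q$-matroids of large matrices built from many copies of a representation, and we have no substitute for these when no representation exists. By Corollary \ref{classes}, a second natural sum could differ from the direct sum only on pairs in which at least one summand is not skew-representable and neither is a minor of a coordinate $q$-matroid. By Theorem \ref{basechange}, it could not commute with extension of the ground field.

\end{document}
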